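\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cl}{\mathcal{C}l}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Clifford-Fourier transforms and Hausdorff-Young]{The Clifford-Fourier transforms that satisfy the Hausdorff-Young inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider all covariant transforms of Clifford algebra valued functions on $\R^m$ that satisfy the Helmholtz relations and have finite order, and we ask which of them map $L^p$ to $L^{p'}$. For $m\ge4$ and $p<2(m-1)/(m+1)$ we determine them all. Outside finitely many degrees of spherical harmonics, they are linear combinations of the classical Fourier transform, one further transform $\G$, and their inverses. The transform $\G$ is not scalar, and it has a bounded kernel, which we compute in every dimension $m\geq 3$. The range of $p$ is optimal, and the classification fails in dimension $3$. For the remaining $p$ we find the exact growth exponent of the number of exceptional degrees. For transforms with periodic eigenvalues, the classification holds for every $p<2$ and every $m\ge3$.
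\end{abstract}

\maketitle

\section{Introduction}

Many Fourier transforms for Clifford algebra valued functions have been proposed, in signal processing as well as in function theory. De Bie, De Schepper and Sommen \cite{DDS} argued that such transforms should be derived rather than postulated: the desired properties come first, and the task is to find every kernel that has them. They applied this idea to the differential system of the Clifford-Fourier transform of \cite{BDS1} and found a family of solutions. De Bie, Oste and Van der Jeugt \cite{DOV} later used $\mathfrak{sl}_2$ and $\mathfrak{osp}(1|2)$ to describe large classes of transforms that satisfy the Helmholtz relations and have order four.

The properties imposed in these papers are algebraic, and the resulting kernels can have an analytic defect. The Clifford-Fourier kernel is bounded in dimension $2$ \cite{BDS2}, but De Bie and Xu \cite{DX} showed that it is unbounded in every larger even dimension. One must then work on weighted $L^1$ spaces, as is still done in recent papers such as \cite{DMX}. Kernels have been computed and estimated one family at a time \cite{DX,DDS,DD,DOV,CDL}, and the same is true for the radial deformations of the Fourier transform \cite{GIT,DLM}. To our knowledge, it has not been determined which transforms avoid this defect.

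We therefore add an analytic requirement to the list. Let $m\ge3$, let $\Cl$ be the complex Clifford algebra of $\R^m$, and let $T$ be a bounded operator on $L^2(\R^m;\Cl)$. We consider the following four properties.
\begin{itemize}
\item[\textbf{P1}] $T$ commutes with $O(m)$ and with right multiplication by $\Cl$.
\item[\textbf{P2}] $T(\Delta f)=-|y|^2Tf$ and $T(|x|^2f)=-\Delta Tf$ for Schwartz functions $f$.
\item[\textbf{P3}] $T^n=\mathrm{id}$ for some $n\ge1$.
\item[\textbf{P4}$_p$] $\|Tf\|_{p'}\le C\|f\|_p$, where $1\le p<2$ and $1/p+1/p'=1$.
\end{itemize}
The classical Fourier transform $\F$ has all four, and the Clifford-Fourier transform has the first three. Property \textbf{P4}$_1$ says that the kernel is bounded.

Our main result (Theorem \ref{main}) solves the problem posed by this list when $m\ge4$ and $p<2(m-1)/(m+1)$. In all but finitely many degrees of spherical harmonics, every solution has the form
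\begin{equation}\label{list}
T=c_1\F+c_2\F^{-1}+c_3\G+c_4\G^{-1}.
\end{equation}
Here $\G$ is the transform with kernel
\begin{equation}\label{Gker}
K_\G(x,y)=\int_0^1(\lambda-i\tau\,x\wedge y)\,\tau^{\lambda-1}e^{i\tau\la x,y\ra}J_0\big((1-\tau)|x||y|\big)\,d\tau,\qquad \lambda=\frac{m-2}2 .
\end{equation}
This kernel is bounded. The transform $\G$ is unitary, and it exchanges the Dirac operator and the vector variable exactly as $\F$ does. In this sense the Fourier transform has precisely one hypercomplex companion with the same $L^p$ theory.

We also determine how this rigidity breaks down. Put
\begin{equation}\label{beta}
\beta=\frac{2(m-1)}{p'}-(m-3),
\end{equation}
so that the range above is $\beta<0$. The operators with \textbf{P1} and \textbf{P2} are described by two sequences $u_\pm(k)$, and \eqref{list} says that these eventually have period two. Let $D(N)$ count the degrees $k\le N$ at which this periodicity fails. Under all four properties, Theorem \ref{exponent} gives
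\[
D(N)=O(1)\ \ (\beta<0),\qquad D(N)=O(\log N)\ \ (\beta=0),\qquad D(N)=O(N^\beta)\ \ (\beta>0).
\]
The logarithm is attained, and so is every exponent $0<\gamma<\min(\beta,1)$. In particular, in dimension $3$ there are transforms with bounded kernel that are not of the form \eqref{list}. Such exceptions are never periodic: a transform with periodic eigenvalues that satisfies \textbf{P4}$_p$ for a single $p<2$ is of the form \eqref{list} (Theorem \ref{periodic}).

The main theorem is an analogue of Helson's theorem \cite{Hel}, by which a measure on the circle whose Fourier coefficients take finitely many values has eventually periodic coefficients. The algebraic reduction in Section \ref{series} is a form of Howe duality \cite{Howe} and is close to the one in \cite{DOV}. The Laplace transform method behind \eqref{Gker} is due to Constales, De Bie and Lian \cite{CDL}. The dyadic decomposition and interpolation in Section \ref{examples} follow a scheme familiar from Sogge's work on spherical harmonics \cite{So}.

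Section \ref{prelim} collects notation and classical estimates. Section \ref{series} describes all operators with \textbf{P1} and \textbf{P2} and expands their kernels in series. Section \ref{new} treats $\G$. Section \ref{necessary} derives two necessary conditions from \textbf{P4}$_p$, and Section \ref{examples} constructs the exceptional transforms. Section \ref{classification} assembles the classification.

\section{Preliminaries}\label{prelim}

Throughout, $m\ge3$, $\lambda=(m-2)/2$, $1\le p<2$ and $q=p'$. Implied constants may depend on $m$, $p$ and the bound of the sequences involved, but not on $N$, $k$ or the variables.

\subsection{Clifford analysis}
The algebra $\Cl$ is generated over $\mathbb C$ by $e_1,\dots,e_m$ with $e_je_k+e_ke_j=-2\delta_{jk}$. It carries the norm for which the products $e_{j_1}\cdots e_{j_r}$, $j_1<\dots<j_r$, are orthonormal. We write
\[
x=\sum_j x_je_j,\qquad x\wedge y=\sum_{j<k}e_je_k(x_jy_k-x_ky_j),\qquad \partial=\sum_je_j\partial_{x_j},\qquad \Gamma=-x\wedge\partial .
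\]
Then $\Gamma_y\la x,y\ra=x\wedge y$. The group $O(m)$ acts on $\Cl$ by automorphisms, and on functions by $(gf)(x)=g[f(g^{-1}x)]$. The classical transform is $\F f(y)=(2\pi)^{-m/2}\int e^{-i\la x,y\ra}f(x)\,dx$.

Let $\sigma$ be the normalized measure on the unit sphere and $\cH_k$ the space of spherical harmonics of degree $k$. The projection $\Pi_k$ onto $\cH_k$ has kernel $Z_k(\la\xi,\eta\ra)$, where $Z_k=\frac{k+\lambda}{\lambda}C_k^\lambda$. Let $\cM_k$ be the space of homogeneous polynomials of degree $k$ annihilated by $\partial$. Then (see \cite{DSS})
\[
\cH_k\otimes\Cl=\cM_k\oplus x\cM_{k-1},
\]
and $\Gamma$ acts on the two orthogonal summands as $-k$ and $k+2\lambda$. We put
\[
\Lambda=\sum_k(k+\lambda)\Pi_k,\qquad H=(\lambda-\Gamma)\Lambda^{-1}.
\]
Thus $H=1$ on $\cM_k$ and $H=-1$ on $x\cM_{k-1}$. It is the Hilbert transform of the sphere.

Operators on the sphere act on functions on $\R^m$ through the angular variable. The operators $\Pi_k$ and $H$ commute with $\F$, with dilations and with radial multipliers. Multiplication by $x$ exchanges the two eigenspaces of $H$. Hence $H$ anticommutes with $x$ and, after conjugation by $\F$, with $\partial$.

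\subsection{Special functions}
We use the following facts from \cite{Sz,Wa}. For $Y\in\cH_k$,
\begin{equation}\label{hecke}
\int Y(\omega)e^{-i\la\omega,y\ra}d\sigma(\omega)=c_\lambda(-i)^k|y|^{-\lambda}J_{k+\lambda}(|y|)\,Y(y/|y|),\qquad c_\lambda=2^\lambda\Gamma(\lambda+1).
\end{equation}
Equivalently,
\begin{equation}\label{plane}
e^{-izw}=c_\lambda\sum_kE_k(z,w),\qquad E_k(z,w)=(-i)^kz^{-\lambda}J_{k+\lambda}(z)Z_k(w).
\end{equation}

Write $w=\cos\theta$ and $\vartheta=\min(\theta,\pi-\theta)$. For $\mu>0$ and $k\ge1$ one has $|C^\mu_k(w)|\lesssim C_k^\mu(1)(1+k\vartheta)^{-\mu}$ and $C_k^\mu(1)\asymp k^{2\mu-1}$. Moreover,
\[
\frac{C_k^\lambda(w)}{C_k^\lambda(1)}-\frac{C_{k+2}^\lambda(w)}{C_{k+2}^\lambda(1)}=\frac{2(k+\lambda+1)}{2\lambda+1}(1-w^2)\frac{C_k^{\lambda+1}(w)}{C_k^{\lambda+1}(1)} .
\]
Since $Z_{k+2}(1)/Z_k(1)=1+O(1/k)$, these facts give
\begin{equation}\label{Zb}
|Z_k(w)|\lesssim k^\lambda(\vartheta+1/k)^{-\lambda},\qquad |Z_{k+2}(w)-Z_k(w)|\lesssim k^\lambda(\vartheta+1/k)^{1-\lambda}.
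\end{equation}

The inequality $|J_\nu(z)|\le(z/2)^\nu/\Gamma(\nu+1)$ gives
\begin{equation}\label{small}
z^{-\lambda}|J_{k+\lambda}(z)|\lesssim2^{-k}\qquad(0\le z\le k/3).
\end{equation}
For $\nu,z\ge1$, Schl\"afli's integral and van der Corput's lemma give
\begin{equation}\label{large}
|J_\nu(z)|\lesssim z^{-1/3},\qquad |J_\nu'(z)|\lesssim z^{-1/2},\qquad |J_\nu(z)|\lesssim z^{-1/2}\ \text{ if }z\ge2\nu .
\end{equation}
(For $J'_\nu$ the amplitude is $\sin t$ and the phase has second derivative $z\sin t$, so one sums over dyadic ranges of $\sin t$.)

Finally, fix a real $\chi\in C_c^\infty((1/2,4))$ with $\chi=1$ on $[1,2]$, and put $S_N=\sum_k\chi(k/N)\Pi_k$. The operators $S_N$ are uniformly bounded on $L^r$ of the sphere for $1\le r\le\infty$, and they satisfy the Littlewood-Paley inequality for $1<r<\infty$; see \cite{BC} and \cite[Chapters 2 and 3]{DaiXu}. Integrating in the radial variable and using Minkowski's inequality, we obtain
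\begin{equation}\label{LP}
\sum_{N=1,2,4,\dots}\|S_Nf\|_{L^p(\R^m)}^2\lesssim\|f\|_{L^p(\R^m)}^2\qquad(1<p<2).
\end{equation}

\section{The class of transforms and its kernels}\label{series}

Given a pair $u=(u_+,u_-)$ of bounded sequences, let $U$ act as $u_+(k)$ on $\cM_k$ and as $u_-(k)$ on $x\cM_{k-1}$. We set $u_-(0)=u_+(0)$ and define
\[
T_u=U\F .
\]

\begin{proposition}\label{class}
The bounded operators on $L^2(\R^m;\Cl)$ with \textbf{P1} and \textbf{P2} are exactly the operators $T_u$. If $T_u$ has \textbf{P3}, then $u_+$ and $u_-$ take finitely many values.
\end{proposition}

\begin{proof}
Every $T_u$ has \textbf{P1} and \textbf{P2}. Conversely, let $T$ have these properties and put $U=T\F^{-1}$. Then $U$ commutes with $\Delta$ and $|x|^2$, so it preserves each eigenspace of $|x|^2-\Delta$. On the span of these eigenspaces it also commutes with $[\Delta,|x|^2]$, and hence with $\sum_j(\partial_{x_j}+x_j)^2$. The kernel of the last operator in the $k$-th eigenspace is $(\cH_k\otimes\Cl)e^{-|x|^2/2}$. It follows that
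\[
U\big(|x|^{2j}Ye^{-|x|^2/2}\big)=|x|^{2j}(U_kY)e^{-|x|^2/2}
\]
for certain operators $U_k$ on $\cH_k\otimes\Cl$.

By \textbf{P1}, $U_k$ has a $\Cl$-valued kernel $M_k(\xi,\eta)$, acting from the left, with $M_k(g\xi,g\eta)=g[M_k(\xi,\eta)]$. The reflections that fix $\xi$ and $\eta$ force $M_k(\xi,\eta)$ into the subalgebra generated by $\xi$ and $\eta$. Taking $g=-1$ removes the vector part. So $M_k=A(w)+B(w)\,\xi\wedge\eta$ with $w=\la\xi,\eta\ra$. For $\xi=e_1$, the functions $A(\eta_1)$ and $\eta_2B(\eta_1)$ lie in $\cH_k$. Hence $A$ is a multiple of $Z_k$ and $B$ is a multiple of $C_{k-1}^{\lambda+1}$. Since
\begin{equation}\label{GZ}
\Gamma_\eta Z_k(w)=2(k+\lambda)C_{k-1}^{\lambda+1}(w)\,\xi\wedge\eta ,
\end{equation}
$U_k$ is a linear combination of $1$ and $\Gamma$. Thus $T=T_u$.

The numbers $(-i)^ku_\pm(k)$ are eigenvalues of $T_u$, which gives the last assertion.
\end{proof}

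For compactly supported $f\in L^2$ we have $T_uf(y)=(2\pi)^{-m/2}\int K_u(x,y)f(x)\,dx$, where $K_u(x,y)=U_ye^{-i\la x,y\ra}$. Put
\begin{equation}\label{ab}
b(k)=\frac{u_+(k)-u_-(k)}2,\qquad a(k)=\frac{u_+(k)+u_-(k)}2+\frac{\lambda\,b(k)}{k+\lambda}.
\end{equation}
With $z=|x||y|$, $\xi=x/|x|$, $\eta=y/|y|$ and $w=\la\xi,\eta\ra$, formulas \eqref{plane} and \eqref{GZ} give
\begin{equation}\label{Ku}
\begin{split}
K_u(x,y)&=c_\lambda\sum_k(-i)^kz^{-\lambda}J_{k+\lambda}(z)M_k(\xi,\eta),\\
M_k(\xi,\eta)&=a(k)Z_k(w)-2b(k)C_{k-1}^{\lambda+1}(w)\,\xi\wedge\eta .
\end{split}
\end{equation}
These are the series considered in \cite[Section 3]{DDS}. We have $|M_k|\lesssim(1+k)^{2\lambda}$. Hence each term of \eqref{Ku} is bounded, and by \eqref{small} the sum of the absolute values of the terms is $O((1+z)^{m-1})$. The kernel is continuous, and \textbf{P4}$_1$ holds if and only if it is bounded.

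The Clifford-Fourier transforms $e^{\mp i\pi\Gamma/2}\F$ correspond to $u_+(k)=(\pm i)^k$ and $u_-(k)=(\mp i)^{k+m-2}$. For general $u$ we define
\[
D_u(N)=\#\{1\le k\le N:\ u_+(k+2)\ne u_+(k)\ \text{ or }\ u_-(k+2)\ne u_-(k)\}.
\]

\section{A hypercomplex transform with bounded kernel}\label{new}

\begin{theorem}\label{G}
The transform $\G=H\F^{-1}$ is unitary and satisfies $\G^4=\mathrm{id}$. Like $\F$, it obeys
\begin{equation}\label{dirac}
\G(\partial f)=iy\,\G f,\qquad \G(xf)=i\,\partial\,\G f .
\end{equation}
Its kernel is given by \eqref{Gker} and is bounded.
\end{theorem}

\begin{proof}
The operator $H$ is a unitary involution that commutes with $\F$ and anticommutes with $x$ and $\partial$. This proves the algebraic assertions.

Fix $z>0$ and $w\in[-1,1]$, and put
\[
g(t)=2^\lambda\Gamma(\lambda)z^{-\lambda}\sum_ki^kJ_{k+\lambda}(zt)C_k^\lambda(w).
\]
By \eqref{plane}, $g(1)=\Lambda^{-1}e^{izw}$. The Laplace transform of $J_\nu(zt)$ is $r^{-1}(z/R)^\nu$, where $r=\sqrt{s^2+z^2}$ and $R=s+r$. For large $s$, the bound $|J_\nu(zt)|\le(zt/2)^\nu/\Gamma(\nu+1)$ allows termwise integration. Use the generating function of the Gegenbauer polynomials and the identity $R-z^2/R=2s$. This gives
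\[
\int_0^\infty e^{-st}g(t)\,dt=\frac{2^\lambda\Gamma(\lambda)}{rR^\lambda}\Big(1-\frac{2izw}R-\frac{z^2}{R^2}\Big)^{-\lambda}=\frac1r\cdot\frac{\Gamma(\lambda)}{(s-izw)^\lambda}.
\]
The two factors are the Laplace transforms of $J_0(zt)$ and $t^{\lambda-1}e^{izwt}$. Hence
\[
\Lambda^{-1}_ye^{i\la x,y\ra}=\int_0^1\tau^{\lambda-1}e^{i\tau\la x,y\ra}J_0\big((1-\tau)|x||y|\big)\,d\tau .
\]
Applying $\lambda-\Gamma_y$ yields \eqref{Gker}.

The scalar part of \eqref{Gker} has modulus at most $1$. Since $|x\wedge y|=z\sqrt{1-w^2}$, the substitution $s=(1-\tau)z$ shows that the bivector part has norm
\[
\sqrt{1-w^2}\,\Big|\int_0^z(1-s/z)^\lambda e^{-isw}J_0(s)\,ds\Big|\le\sqrt{1-w^2}\,\sup_{Z>0}\Big|\int_0^Ze^{-isw}J_0(s)\,ds\Big| .
\]
The inequality follows by partial integration, as $(1-s/z)^\lambda$ decreases from $1$ to $0$. For a suitable constant $c$, the function $J_0(s)-s^{-1/2}(ce^{is}+\bar ce^{-is})$ is integrable on $(0,\infty)$. Also $|\int_0^Zs^{-1/2}e^{i\alpha s}ds|\lesssim|\alpha|^{-1/2}$ for real $\alpha\neq0$. So the supremum is $O((1-|w|)^{-1/2})$, and the kernel is bounded.
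\end{proof}

\begin{proposition}\label{suff}
The function $D_u$ is bounded if and only if there are constants $c_1,\dots,c_4$ such that
\begin{equation}\label{form}
T_u\Pi_k=(c_1\F+c_2\F^{-1}+c_3\G+c_4\G^{-1})\Pi_k\qquad\text{for all large }k .
\end{equation}
In that case $K_u$ is bounded, and \textbf{P4}$_p$ holds for every $1\le p<2$.
\end{proposition}

\begin{proof}
Let $P=\sum_k(-1)^k\Pi_k$. The function $D_u$ is bounded exactly when $U$ agrees in large degrees with a linear combination of $1$, $P$, $HP$ and $H$. Since $P\F=\F^{-1}$, $HP\F=\G$ and $H\F=\G^{-1}$, this is \eqref{form}. These four transforms have bounded kernels by Theorem \ref{G}, and each term of \eqref{Ku} is bounded. So $K_u$ is bounded, and the Riesz-Thorin theorem gives \textbf{P4}$_p$.
\end{proof}

\section{Necessary conditions}\label{necessary}

In this section $u$ is any pair of bounded sequences for which $T_u$ satisfies \textbf{P4}$_p$. Implied constants may depend on the constant in \textbf{P4}$_p$.

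\subsection{Differences of the eigenvalues}
We begin with an averaged bound for the kernel.

\begin{lemma}\label{ball}
For $R\ge1$ one has $\|K_u(e_1,\cdot)\|_{L^q(|y|\le R)}\lesssim R^{m/q}$.
\end{lemma}

\begin{proof}
Let $\chi_0\in C_c^\infty(\R^m)$ be radial and equal to $1$ on the unit ball. The function $f(x)=R^m(\F^{-1}\chi_0)(R(x-e_1))$ has $\|f\|_p\asymp R^{m/q}$ and $\F f(y)=\chi_0(y/R)e^{-iy_1}$. As $U$ commutes with radial multipliers, $T_uf(y)=\chi_0(y/R)K_u(e_1,y)$.
\end{proof}

For a sequence $v$, write $Lv(n)=v(n+2)-2v(n)+v(n-2)$.

\begin{theorem}\label{diff}
Let $r=2m+3$ and let $\beta$ be as in \eqref{beta}. For all large $N$,
\[
\sum_{N<n\le2N}|L^ru_\pm(n)|^2\lesssim N^\beta+N^{-1}.
\]
\end{theorem}

\begin{proof}
We pair $K_u(e_1,\cdot)$ with a function concentrated in a tube of length $N$ and width $1$ around the $e_1$-axis.

\emph{Step 1: the test function.} Fix $\epsilon\in\{0,1\}$ and put $\mu=\lambda+\epsilon$. Let $p_n^\mu$ be the orthonormal polynomials, with positive leading coefficients, for the weight $(1-t^2)^{\mu-1/2}$ on $[-1,1]$. Given numbers $c_n$, $N\le n\le2N$, with $\sum|c_n|^2=1$, put
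\[
Q=\sum_nc_np_n^\mu,\qquad \psi(t)=(1-t^2)^rQ(t)\mathbf 1_{[-1,1]}(t).
\]
From $(p_n^\mu)'=\sqrt{n(n+2\mu)}\,p_{n-1}^{\mu+1}$ and orthogonality, we get
\[
\int_{-1}^1|Q^{(l)}|^2(1-t^2)^{\mu+l-1/2}dt\lesssim N^{2l}\qquad(0\le l\le m+2).
\]
For $j\le m+2$, the derivative $\psi^{(j)}$ is a sum of terms $(1-t^2)^{r-j+l}Q^{(l)}$, $l\le j$, multiplied by fixed polynomials. Since $r\ge j+\mu$, it follows that $\|\psi^{(j)}\|_{L^2(\R)}\lesssim N^j$.

Write $y=(y_1,y')$. Choose $\chi_1\in C_c^\infty(\R^{m-1})$ equal to $1$ on the unit ball, and define the scalar function $G$ by
\[
\int G(y)e^{-i\la\omega,y\ra}dy=\psi(\omega_1)\,\omega_2^\epsilon\,\chi_1(\omega'),\qquad\omega\in\R^m .
\]
Then $G(y)=h(y_1)g(y')$, where $g$ is a fixed Schwartz function. By Plancherel's theorem, $\|(1+|y_1|/N)^{m+2}h\|_2\lesssim1$. H\"older's inequality in $y_1$ now gives
\[
\big\|(1+|y|/N)^{m+1}G\big\|_p\lesssim N^{1/p-1/2}.
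\]
Split $\R^m$ into the ball $|y|\le N$ and the shells $2^{j-1}N<|y|\le2^jN$, and apply Lemma \ref{ball} on each piece. We obtain
\begin{equation}\label{upper}
\int|K_u(e_1,y)||G(y)|\,dy\lesssim\sum_{j\ge0}(2^jN)^{m/q}2^{-j(m+1)}N^{1/p-1/2}\lesssim N^{\lambda+\beta/2}.
\end{equation}
In the last step we used $m/q+1/p-1/2=\lambda+\beta/2$.

\emph{Step 2: the value of the pairing.} The function $(1+|y|)^{m-1}G$ is integrable, so \eqref{Ku} may be integrated term by term. By \eqref{hecke},
\[
\int K_u(e_1,y)G(y)\,dy=\sum_k\int M_k(e_1,\omega)\,\psi(\omega_1)\,\omega_2^\epsilon\,d\sigma(\omega).
\]
For $\epsilon=0$ take the scalar component and put $v(n)=a(n)$. For $\epsilon=1$ take the $e_1e_2$ component and put $v(n)=b(n+1)$. The mean of $\omega_2^2$ on the slice $\omega_1=t$ is $(1-t^2)/(m-1)$. Also, $C_n^\mu$ is a constant times $n^{\mu-1}(1+O(1/n))p_n^\mu$. In both cases the chosen component therefore equals
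\begin{equation}\label{pair}
\sum_n\kappa_nv(n)\int_{-1}^1\psi(t)\,p_n^\mu(t)(1-t^2)^{\mu-1/2}dt,\qquad \kappa_n=\kappa\,n^\lambda(1+O(1/n)),
\end{equation}
with a constant $\kappa\ne0$.

The polynomials satisfy $tp_n^\mu=\alpha_{n+1}p_{n+1}^\mu+\alpha_np_{n-1}^\mu$ with $\alpha_n=1/2+O(1/n)$. So multiplication by $(1-t^2)^r$ acts on them as $(-L/4)^r$ acts on the index, up to a band matrix with entries $O(1/n)$. Hence \eqref{pair} equals
\[
\kappa(-1/4)^r\sum_{N\le n\le2N}c_nn^\lambda\big(L^rv(n)+O(1/n)\big).
\]

\emph{Step 3: conclusion.} Compare this with \eqref{upper} and take the supremum over $(c_n)$. We find
\[
\sum_{N\le n\le2N}|L^rv(n)|^2\lesssim N^\beta+N^{-1}.
\]
By \eqref{ab}, $u_\pm(n)=a(n)\pm b(n)+O(1/n)$, and the theorem follows.
\end{proof}

\subsection{Frequencies of the eigenvalues}
Theorem \ref{diff} carries no information when $\beta\ge1$. The next condition is effective for all $p<2$.

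\begin{theorem}\label{freq}
Let $s\in\R\setminus\pi\mathbb Z$, and let $v(k)$ be $u_+(k)$ or $u_-(k+1)$. Then
\[
B(t)=e^{-t}\sum_{k\ge0}v(k)e^{-isk}\frac{t^k}{k!}\longrightarrow0\qquad(t\to+\infty).
\]
\end{theorem}

\begin{proof}
Let $\mathcal N=\frac12(|x|^2-\Delta-m)$. By Mehler's formula,
\[
e^{-is\mathcal N}f(y)=c_s\,e^{\frac i2|y|^2\cot s}\,\F\big(e^{\frac i2|x|^2\cot s}f\big)(y/\sin s).
\]
Since $U$ commutes with radial multipliers and with $y\mapsto y/\sin s$, the operator $A=Ue^{-is\mathcal N}$ is bounded from $L^p$ to $L^q$. Recall that $\mathcal N=k$ on $\cH_ke^{-|x|^2/2}$.

Let $\epsilon=0$ if $v=u_+$, and $\epsilon=1$ otherwise. Fix $\varphi\in C_c^\infty(\R^{m-2})$. For large $R$ and $\rho\in\operatorname{supp}\varphi$, put
\[
\zeta=\big(R,\ i\sqrt{R^2-|\rho|^2},\ i\rho\big)\in\mathbb C^m .
\]
As an element of $\Cl$, $\zeta$ has square zero. So $\la\zeta,x\ra^k\zeta\in\cM_k$, where the pairing is bilinear. Define
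\[
f_R(x)=\Big(\frac xR\Big)^{\epsilon}\int\varphi(\rho)\,e^{\la\zeta,x\ra-|x|^2/2-R^2/2}\,\frac\zeta R\,d\rho .
\]
Expanding $e^{\la\zeta,x\ra}$ in its power series shows that $Af_R$ is given by the same integral with the additional factor $e^{-is\epsilon}B(\la\zeta,x\ra)$.

Put $x=Re_1+y$ and $y=(y_1,y_2,y'')$. The exponential in the integrand has modulus $e^{-|y|^2/2}$. As $R\to\infty$,
\[
e^{-iRy_2}f_R(Re_1+y)\longrightarrow e_1^\epsilon(e_1+ie_2)\,e^{-(y_1^2+y_2^2)/2}g(y''),\qquad g(y'')=e^{-|y''|^2/2}\int\varphi(\rho)e^{i\la\rho,y''\ra}d\rho .
\]
By dominated convergence, this holds in $L^p$ as well as pointwise.

For complex $t$ we have $|B(t)|\le\|v\|_\infty e^{|t|-\operatorname{Re}t}$. Hence $|B(R^2+R\omega)|\le\|v\|_\infty e^{|\omega|^2}$ for complex $\omega$ with $|\omega|\le R/2$. Suppose that $B(t)$ does not tend to $0$. By Montel's theorem there is a sequence $R\to\infty$ along which $B(R^2+R\omega)$ converges locally uniformly to an entire function $B_\infty(\omega)$ with $B_\infty(0)\ne0$. Since $\la\zeta,x\ra=R^2+R(y_1+iy_2)+O(1)$, we get
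\[
e^{is\epsilon}e^{-iRy_2}Af_R(Re_1+y)\longrightarrow e_1^\epsilon(e_1+ie_2)\,B_\infty(y_1+iy_2)\,e^{-(y_1^2+y_2^2)/2}g(y'')
\]
pointwise.

Fatou's lemma now gives $\|g\|_q\le C\|g\|_p$ on $\R^{m-2}$, with $C$ independent of $\varphi$. Fix $\varphi\neq0$, replace it by $\ell^{2-m}\varphi(\cdot/\ell)$, and let $\ell\to\infty$. This yields $\ell^{-(m-2)/q}\lesssim\ell^{-(m-2)/p}$, which is false because $m\ge3$ and $p<q$.
\end{proof}

\section{Construction of exceptional transforms}\label{examples}

The examples are scalar, with $u_+=u_-=1-2v$ and $v(k)\in\{0,1\}$. Then $T_u$ is unitary and $T_u^4=\mathrm{id}$. For a sequence $v$ write $V=\sum_kv(k)\Pi_k$. We need $V\F$ to be bounded from $L^p$ to $L^q$.

The support of $v$ will be a union of \emph{pairs} $\{n,n+2\}$, with $n\ge4$ and $n\equiv0$ or $1\pmod4$. These pairs partition $\{4,5,6,\dots\}$. Within a pair, the largest values of the two Bessel functions cancel, and this is needed to reach the threshold $\beta=0$.

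\subsection{Estimates on a dyadic block}
Let $N\ge4$ be a power of $2$, and let $d$ run through $1,\frac12,\dots,\frac1N$. Divide the angles $\theta\in[0,\pi]$ into the sets
\[
\Omega_1=\{\vartheta>\tfrac12\},\qquad \Omega_d=\{\tfrac d2<\vartheta\le d\}\quad(\tfrac1N<d<1),\qquad \Omega_{1/N}=\{\vartheta\le\tfrac1N\}.
\]
On $\Omega_d$ we have $\vartheta+1/N\asymp d$. The corresponding zone of the sphere has measure $O(d^{2\lambda+1})$. For $N\le k<2N$, $N/2<l<4N$ and $\tau\in\R$, put
\[
\Phi_k(l,\tau)=(-i)^k\omega_k(\tau)\int_{\Omega_d}\frac{Z_kZ_l}{Z_l(1)}\,d\sigma,\qquad \omega_k(\tau)=\frac{\Gamma\big((k+\lambda+1-i\tau)/2\big)}{\Gamma\big((k+\lambda+1+i\tau)/2\big)}.
\]

\begin{lemma}\label{block}
If $v$ is supported in $[N,2N)$, then
\[
\|V\F\|_{p\to q}\lesssim\sum_dX_d^{1-2/q}\,Y_d^{2/q},
\]
where
\[
X_d=\sup_{z\ge0,\ \theta\in\Omega_d}\Big|\sum_kv(k)E_k(z,\cos\theta)\Big|,\qquad Y_d=\sup_{l,\tau}\Big|\sum_kv(k)\Phi_k(l,\tau)\Big| .
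\]
Moreover, for $\theta\in\Omega_d$ and with $k$ running through $[N,2N)$,
\begin{gather}
\sum_k|E_k|^2\lesssim d^{-2\lambda},\qquad |E_k+E_{k+2}|\lesssim(N^{-1/2}+N^{-1/3}d)\,d^{-\lambda},\label{Eb}\\
\sum_k|\Phi_k|^2\lesssim d,\qquad |\Phi_k|\lesssim d .\label{Pb}
\end{gather}
\end{lemma}

\begin{proof}
Let $T_d$ be the operator obtained by restricting the kernel of $V\F$ to $\theta\in\Omega_d$. Then $V\F=\sum_dS_NT_d$ and $\|S_NT_d\|_{1\to\infty}\lesssim X_d$.

By the Funk-Hecke formula, $T_d$ acts on the radial factor of a function of degree $l$ as
\[
\sum_kv(k)(-i)^k\Big(\int_{\Omega_d}\frac{Z_kZ_l}{Z_l(1)}\,d\sigma\Big)\mathbf h_k,\qquad \mathbf h_kf(\rho)=\int_0^\infty\frac{J_{k+\lambda}(t\rho)}{(t\rho)^\lambda}f(t)\,t^{m-1}dt .
\]
The Hankel transform $\mathbf h_k$ sends $t^{-m/2-i\tau}$ to $2^{-i\tau}\omega_k(\tau)\rho^{-m/2+i\tau}$. Plancherel's theorem for the Mellin transform therefore gives $\|S_NT_d\|_{2\to2}\lesssim Y_d$. The first assertion follows by interpolation.

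Parseval's identity for \eqref{plane} gives $\sum_{k\ge N}z^{-2\lambda}J_{k+\lambda}(z)^2\lesssim N^{-2\lambda}$. Together with \eqref{Zb}, this proves the first bound in \eqref{Eb}. Next, $J_{\nu-1}-J_{\nu+1}=2J_\nu'$ gives
\[
E_k+E_{k+2}=(-i)^kz^{-\lambda}\big(2J'_{k+1+\lambda}(z)Z_k+J_{k+2+\lambda}(z)(Z_k-Z_{k+2})\big).
\]
For $z\ge N/3$, the second bound in \eqref{Eb} follows from \eqref{Zb} and \eqref{large}. For $z\le N/3$ it follows from \eqref{small}.

Finally, $|\omega_k|=1$, and on $\Omega_d$ we have $|Z_k|\lesssim(N/d)^\lambda$ and $|Z_l|/Z_l(1)\lesssim(Nd)^{-\lambda}$. So $|\Phi_k|\lesssim d$. The functions $Z_k/Z_k(1)^{1/2}$ are orthonormal, and Bessel's inequality gives
\[
\sum_k|\Phi_k|^2\lesssim N^{2\lambda}(Nd)^{-2\lambda}d^{2\lambda+1}=d .\qedhere
\]
\end{proof}

We will use the identity
\begin{equation}\label{expo}
\frac1q-\lambda\Big(1-\frac2q\Big)=\frac{\beta-1}2 .
\end{equation}

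\subsection{Lacunary examples}

\begin{theorem}\label{lac}
Let $\beta=0$, and let $v$ be the indicator function of $\bigcup_{j\ge1}\{4^j,4^j+2\}$. Then $T_u$ satisfies \textbf{P4}$_p$, and $D_u(N)\asymp\log N$.
\end{theorem}

\begin{proof}
The assertion on $D_u$ is clear. Let $V_N=\Pi_N+\Pi_{N+2}$, where $N=4^j$. Since $\beta=0$, we have $1-2/q=2/(m-1)$. Lemma \ref{block} gives
\[
\|V_N\F\|_{p\to q}\lesssim\sum_d\Big((Nd)^{-1/(m-1)}+N^{-2/(3(m-1))}d^{1/(m-1)}\Big)\lesssim1 .
\]

If $m\ge4$, then $p>1$. We have $V_N\F=S_NV_N\F S_N$, so \eqref{LP} gives
\[
|\la V\F f,g\ra|\lesssim\sum_N\|S_Nf\|_p\|S_Ng\|_p\lesssim\|f\|_p\|g\|_p .
\]

If $m=3$, then $p=1$, and we have just shown that $E_N+E_{N+2}=O(1)$. By \eqref{small} and \eqref{large}, this function is $O(N2^{-N})$ for $z\le N/3$ and $O(N/z)$ for $z\ge4N$. Its sum over $N=4^j$ is therefore uniformly bounded.
\end{proof}

\subsection{Random examples}

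\begin{theorem}\label{rand}
Let $0<\gamma<\min(\beta,1)$. Select each pair $\{n,n+2\}$ independently with probability $\pi_n=(n+\lambda)^{\gamma-1}$, and let $v$ be the indicator function of the union of the selected pairs. Almost surely, $T_u$ satisfies \textbf{P4}$_p$ and $D_u(N)\asymp N^\gamma$ for large $N$.
\end{theorem}

\begin{proof}
Each selected pair contributes at most two units to $D_u$. It contributes at least one if the pair $\{n+4,n+6\}$ is not selected. For $n\equiv0\pmod8$, the events that $\{n,n+2\}$ is selected and $\{n+4,n+6\}$ is not are independent, with probabilities $\asymp n^{\gamma-1}$. The strong law of large numbers gives $D_u(N)\asymp N^\gamma$.

Now write
\[
v(k)=(k+\lambda)^{\gamma-1}+e(k)+v_0(k),
\]
where $v_0=v-\mathbb Ev$ and $e(k)=O(k^{\gamma-2})$. We treat the three parts separately. Finitely many degrees can be ignored, since they contribute a bounded kernel.

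\emph{The first part.} We have $\Lambda^{\gamma-1}=\Gamma(1-\gamma)^{-1}\int_0^\infty t^{-\gamma}e^{-t\Lambda}dt$. The operator $e^{-t\Lambda}$ is $e^{-t\lambda}$ times the Poisson operator of the sphere. So $\Lambda^{\gamma-1}$ is bounded on $L^q$, and $\Lambda^{\gamma-1}\F$ maps $L^p$ to $L^q$.

\emph{The second part.} On the block $[N,2N)$, the sequence $e$ has $\ell^2$ norm $O(N^{\gamma-3/2})$. By the Cauchy-Schwarz inequality, \eqref{Eb} and \eqref{Pb}, we have $X_d\lesssim N^{\gamma-3/2}d^{-\lambda}$ and $Y_d\lesssim N^{\gamma-3/2}d^{1/2}$. By Lemma \ref{block}, \eqref{expo} and $\beta>0$, this block has norm
\[
\lesssim N^{\gamma-3/2}\sum_dd^{(\beta-1)/2}\lesssim N^{\gamma-1}.
\]
This is summable over dyadic $N$.

\emph{The third part.} The block $[N,2N)$ is a union of pairs. On it, $v_0=\sum_n\eta_n\mathbf 1_{\{n,n+2\}}$. The variables $\eta_n$ are independent and centered, with $|\eta_n|\le1$ and $\mathbb E\eta_n^2\le\delta:=N^{\gamma-1}$. For complex $A_n$ and $t\ge1$, Bernstein's inequality states that
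\begin{equation}\label{bern}
\Big|\sum_n\eta_nA_n\Big|\lesssim(t\delta)^{1/2}\|A\|_{\ell^2}+t\|A\|_{\ell^\infty}
\end{equation}
outside an event of probability $4e^{-t}$. We apply this to $A_n=E_n+E_{n+2}$ and to $A_n=\Phi_n+\Phi_{n+2}$.

Up to an error $O(1/N)$, the suprema defining $X_d$ and $Y_d$ can be restricted to $N^{O(1)}$ deterministic points. For $X_d$, the sum is $O(1/N)$ once $z$ exceeds a fixed power of $N$, and it is Lipschitz in $(z,\theta)$ with constant $N^{O(1)}$. For $Y_d$, treat even and odd $n$ separately and divide by $\omega_0$ or $\omega_1$, respectively. We have
\[
\frac{\omega_{k+2}(\tau)}{\omega_k(\tau)}=\frac{k+\lambda+1-i\tau}{k+\lambda+1+i\tau},
\]
so the resulting sums are Lipschitz in $\arctan\tau$ with constant $N^{O(1)}$.

Take $t$ in \eqref{bern} to be a large multiple of $\log N$, and note that $\delta\ge1/N$. By \eqref{Eb} and \eqref{Pb}, with probability at least $1-1/N$ we have, for all $d$,
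\[
X_d\lesssim(\delta^{1/2}+N^{-1/3}d)\,d^{-\lambda}\log N,\qquad Y_d\lesssim\big((\delta d)^{1/2}+d\big)\log N .
\]
By the Borel-Cantelli lemma, almost surely these bounds hold for all large dyadic $N$.

The logarithm of the resulting bound for $X_d^{1-2/q}Y_d^{2/q}$ is convex in $\log d$. So it suffices to evaluate the bound at the two endpoints. At $d=1$ it is
\[
O\big((\delta^{1/2}+N^{-1/3})^{1-2/q}\log N\big).
\]
At $d=1/N$ it is, by \eqref{expo},
\[
O\big(\delta^{1/2}N^{(1-\beta)/2}\log N\big)=O\big(N^{(\gamma-\beta)/2}\log N\big).
\]
Since $\gamma<1$, $\gamma<\beta$ and $q>2$, both are $O(N^{-c})$ for some $c>0$. By Lemma \ref{block} the block has norm $O(N^{-c}\log N)$, which is summable over dyadic $N$.
\end{proof}

\section{Classification of the transforms}\label{classification}

We now combine the preceding results. We start with the number of exceptional degrees.

\begin{theorem}\label{exponent}
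Let $m\ge3$, $1\le p<2$ and $\beta=2(m-1)/p'-(m-3)$. If $T=T_u$ satisfies \textbf{P1}, \textbf{P2}, \textbf{P3} and \textbf{P4}$_p$, then
\[
D_u(N)=\begin{cases}O(1),&\beta<0,\\ O(\log N),&\beta=0,\\ O(N^\beta),&\beta>0 .\end{cases}
\]
If $\beta=0$, there is such a transform with $D_u(N)\asymp\log N$. If $0<\gamma<\min(\beta,1)$, there is one with $D_u(N)\asymp N^\gamma$. These examples are unitary and satisfy $T^4=\mathrm{id}$.
\end{theorem}

\begin{proof}
The examples are those of Theorems \ref{lac} and \ref{rand}.

For the upper bounds, let $v$ be $u_+$ or $u_-$. By Proposition \ref{class}, $v$ takes a finite number $\nu$ of values. So $L^rv$ also takes finitely many values, and the nonzero ones are bounded away from $0$. By Theorem \ref{diff}, there are $O(N^\beta+N^{-1})$ integers $n\in(N,4N]$ with $L^rv(n)\ne0$.

Suppose that $v(k+2)\ne v(k)$. We claim that $L^rv(n)\ne0$ for some $n\in(k,k+4r\nu]$. Otherwise $j\mapsto v(k+2j)$ would agree on $0\le j\le2r\nu$ with a nonconstant polynomial of degree less than $2r$. Such a polynomial takes more than $\nu$ values on these points, which is impossible.

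It follows that $D_u(2N)-D_u(N)\lesssim N^\beta+N^{-1}$ for large $N$. The left side is an integer, so it vanishes for large $N$ if $\beta<0$. Summation over dyadic $N$ gives the three bounds.
\end{proof}

\begin{theorem}\label{main}
Let $m\ge4$ and $1\le p<2(m-1)/(m+1)$, and let $T$ satisfy \textbf{P1}, \textbf{P2} and \textbf{P3}. The following are equivalent:
\begin{enumerate}
\item $T$ is bounded from $L^p$ to $L^{p'}$;
\item $T$ has a bounded kernel;
\item $T=c_1\F+c_2\F^{-1}+c_3\G+c_4\G^{-1}$ in all but finitely many degrees.
\end{enumerate}
If in addition $T(\partial f)=iy\,Tf$ for Schwartz functions $f$, then $c_2=c_4=0$ in (3).

The implication $(1)\Rightarrow(3)$ fails for every $m\ge3$ and every $p\in[2(m-1)/(m+1),2)$. In particular, it fails for $m=3$ and $p=1$.
\end{theorem}

\begin{proof}
The condition on $p$ says that $\beta<0$. By Proposition \ref{class} and Theorem \ref{exponent}, (1) implies that $D_u$ is bounded. By Proposition \ref{suff} this is (3), and (3) implies (2). Interpolation with $L^2$ shows that (2) implies (1).

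The rule $T(\partial f)=iyTf$ says that $U$ commutes with multiplication by the vector variable. Among $1$, $P$, $HP$ and $H$, the operators $1$ and $HP$ commute with it and the other two anticommute with it. This gives $c_2=c_4=0$.

For $\beta\ge0$, the examples in Theorem \ref{exponent} have unbounded $D_u$, so they do not satisfy (3).
\end{proof}

\begin{theorem}\label{periodic}
Let $m\ge3$. Suppose that for large $k$ each of $u_+(k)$ and $u_-(k)$ is a finite linear combination of exponentials $e^{itk}$, $t\in\R$. This holds, for instance, if the two sequences are eventually periodic. Then $T_u$ satisfies \textbf{P4}$_p$ for some $p<2$ if and only if it has the form \eqref{form}.
\end{theorem}

\begin{proof}
For such sequences, the function $B(t)$ of Theorem \ref{freq} converges to the coefficient of $e^{isk}$ in $v(k)$. Under \textbf{P4}$_p$, only the exponentials $1$ and $(-1)^k$ can therefore occur. Both directions now follow from Proposition \ref{suff}.
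\end{proof}

\begin{remark}
Theorem \ref{periodic} applies to $e^{it\Gamma}\F$ with $t\notin\pi\mathbb Z$, and so to the Clifford-Fourier transform. For $m\ge3$, none of these transforms satisfies \textbf{P4}$_p$ for any $p<2$. The assumption $m\ge3$ is necessary, by \cite{BDS2}.
\end{remark}

\begin{remark}
For scalar transforms $u_+=u_-$, and so $c_3=c_4=0$. Theorem \ref{main} then characterizes $\F$ and $\F^{-1}$ themselves, up to linear combinations and finitely many degrees. Some assumption such as \textbf{P3} is needed. Indeed, for real $\tau$ the unitary transform $\Lambda^{i\tau}\F$ satisfies \textbf{P4}$_p$ for $1<p<2$, by the multiplier theorem of \cite{BC}. Theorems \ref{diff} and \ref{freq} do not use \textbf{P3}.
\end{remark}

\begin{remark}
For $\beta\ge0$ we have determined the exponent of $D_u$, but we do not describe all transforms with \textbf{P4}$_p$. We also do not decide whether the endpoint $\gamma=\min(\beta,1)$ is attained when $\beta>0$.
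\end{remark}

\end{document}
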